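# HECKE ALGEBRAS FOR ALMOST PROTONORMAL SUBGROUPS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Exel proved that the normalized double cosets $\sigma_x$ of a Hecke pair $(G,H)$ form a partial representation of $G$ exactly when $H$ permutes with its conjugates. We prove a sharp quantitative form of this theorem. The $\ell^1$-error in the axioms at $x$ equals the relative size of the symmetric difference of $HH^x$ and $H^xH$. If it is less than $1/2$, then $HH^x$ fills more than two thirds of a subgroup, and if this happens for every $x$, the Hecke algebra has a maximum C\*-norm. The constant $1/2$ is optimal in both statements. For an arbitrary subgroup, with no Hecke condition, we show that the error in operator norm agrees, up to a factor of five, with the cosine of the angle between $H$ and $H^x$. Answering a question of Exel, we also show that his product formula holds for a protonormal subgroup only if that subgroup is subnormal.

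## 1. Introduction

Let $(G,H)$ be a Hecke pair. That is, writing $H^x=x^{-1}Hx$, suppose that the index $R(x)=[H:H\cap H^x]$ is finite for all $x$ in $G$. The complex Hecke algebra $\mathcal H(G,H)$ is spanned by the elements $\sigma_x=1_{HxH}/R(x)$. Exel calls $H$ *protonormal* if $HH^x=H^xH$ for all $x$. His main result [E: 8.1, 8.2] says that this happens if and only if $\sigma$ is a partial representation of $G$. He deduces that $\mathcal H(G,H)$ then has a maximum C\*-norm [E: 12.1].

The later work known to us concerns this last consequence. Palma [P1] obtained a maximum C\*-norm from a finiteness condition on iterated products of double cosets. His condition covers the protonormal case and many others. The various C\*-completions are compared in [KLQ] and [P2].

Here we return to the theorem itself, and ask what becomes of it when the axioms hold only approximately. Put
$$\delta(x)=\frac{|HH^x\,\triangle\,H^xH|}{|HH^x|},$$
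where the bars count left cosets of $H\cap H^x$. Theorem (3.1) states that, for every Hecke pair and every $x$,
$$\max_{y\in G}\ \|\sigma_{x^{-1}}\sigma_x\sigma_y-\sigma_{x^{-1}}\sigma_{xy}\|_1=\delta(x).$$
Exel's theorem is the case in which one side vanishes identically.

Our first main result, Theorem (4.1), shows that a small error already has strong consequences. If $\delta(x)<1/2$, then $H$ has finite index in $\langle H,H^x\rangle$, and
$$\frac{|\langle H,H^x\rangle|}{|HH^x|}\le\frac{3-\sqrt{1-2\delta(x)}}2<\frac32 .$$
Every finite doubly transitive group of degree at least four attains the first bound.

Let us call $H$ *almost protonormal* if $\delta(x)<1/2$ for all $x$. For such subgroups the maximum C\*-norm exists (5.1). Given (4.1), this could also be read off from Palma's criterion. The new point is that a numerical inequality forces the required finiteness. The threshold cannot be moved, since the infinite dihedral group gives a pair with $\delta\le1/2$ and no maximum C\*-norm.

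Our second main result, Theorem (6.2), dispenses with the Hecke condition. For any subgroup $H$, let $\sigma_x$ be the compression of $x$ to the $H$-fixed vectors of a unitary representation. Let $\|\cdot\|_u$ denote the supremum of the operator norm over all such representations. We prove that
$$\tfrac15\,c(x)\le\sup_{y\in G}\|\sigma_{x^{-1}}\sigma_x\sigma_y-\sigma_{x^{-1}}\sigma_{xy}\|_u\le c(x),$$
where $c(x)$ is the cosine of the angle between $H$ and $H^x$, a quantity familiar from the study of property (T) [DJ], [K]. In particular $\sigma$ is a partial representation for every protonormal subgroup. The lower bound is the substantial one. Two projections also nearly commute when they nearly coincide, and the group structure must be used to exclude this. The proof passes through a threshold whose best value we have not found. It lies between $1/5$ and $\sqrt5/8$.

We then take up [E: Question 10.3]. As in [E], *subnormal* means that $H\trianglelefteq N\trianglelefteq G$ for some $N$, or equivalently that every conjugate of $H$ normalizes $H$. For such subgroups Exel showed that $\sigma_x\sigma_y$ is the plain average of the $\sigma_z$ over the double cosets in $HxHyH$. He asked for which pairs this holds, and whether it holds for protonormal ones.

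The answer to the second question is no: among almost protonormal subgroups the formula characterizes the subnormal ones (7.3). The formula which characterizes protonormality is a weighted average (7.1). For the first question we give a counting criterion in general (7.2), and an explicit answer for finite subgroups whose distinct conjugates meet trivially (7.4).

Finally, one might hope that a uniformly small $\delta$ places $\sigma$ near a genuine partial representation. This is false, even for finite groups (8.5).

The sections are as follows:

1. *Introduction.*
2. *Generalities about Hecke pairs.*
3. *The defect of the canonical map.*
4. *Almost permuting subgroups.*
5. *Hecke C\*-algebras.*
6. *Beyond the Hecke condition.*
7. *Formulas for the product.*
8. *Examples.*

## 2. Generalities about Hecke pairs

**2.1. Definition.** A map $u$ from $G$ to a unital algebra is a *partial representation* if $u_1=1$ and, for all $x,y\in G$,
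$$u_{x^{-1}}u_xu_y=u_{x^{-1}}u_{xy},\qquad u_yu_xu_{x^{-1}}=u_{yx}u_{x^{-1}}.$$

In this case the elements $u_xu_{x^{-1}}$ are idempotents, and they commute by [E: (2.2)].

Let $(G,H)$ be a Hecke pair. By [E: Sections 3–5], the $\sigma_x$, one for each double coset, form a basis of $\mathcal H(G,H)$. The involution is $\sigma_x^*=\sigma_{x^{-1}}$. The product $\sigma_x\sigma_y$ is the mean of $\sigma_{xhy}$ as $h$ runs over $(H\cap H^x)\backslash H$. We write $\|\cdot\|_1$ for the $\ell^1$-norm relative to this basis.

We shall use the Schlichting completion [Tz], [KLQ: Section 3]. It consists of a locally compact group $\bar G$, a compact open subgroup $\bar H$, and a homomorphism $G\to\bar G$ with dense image under which $H$ is the preimage of $\bar H$. By density and openness, taking preimages matches the conjugates of $\bar H$ with those of $H$. It does the same for their finite intersections, products and joins, and for the corresponding coset spaces. Hence the Hecke algebra and all the indices we need are unchanged.

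In Sections 3, 4, 5 and 7 we therefore assume that *$H$ is a compact open subgroup of a locally compact group $G$*. When $H$ is finite, the discrete topology will do.

For a compact subgroup $K$, let $p_K$ be its Haar probability measure, viewed as a measure on $G$. Group elements are identified with point masses, and juxtaposition is convolution. Then $\mathcal H(G,H)$ is the algebra of compactly supported $H$-bi-invariant measures, $\|\cdot\|_1$ is the total variation norm, and
$$\sigma_x=p_H\,x\,p_H,\qquad x^{-1}p_Kx=p_{K^x}.$$

Let $A$ and $B$ be compact open subgroups. The group $\langle A,B\rangle$ is generated by compact subgroups, so it is unimodular. Denote a Haar measure on it by $|\cdot|$. Then $|AB|=|BA|$. The measure $p_Ap_B$ is left $A$-invariant, right $B$-invariant and carried by $AB$, so it is the uniform probability measure on $AB$.

**2.2. Definition.** We put
$$q(A,B)=\frac{|AB\cap BA|}{|AB|},\qquad \delta(A,B)=2\big(1-q(A,B)\big)=\|p_Ap_B-p_Bp_A\|_1 .$$

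Thus $\delta(x)=\delta(H,H^x)$. The pair $(H,H^{x^{-1}})$ is conjugate to $(H^x,H)$, so $\delta(x^{-1})=\delta(x)$.

## 3. The defect of the canonical map

**3.1. Theorem.** *For every Hecke pair $(G,H)$ and every $x\in G$, each of the numbers*
$$\max_y\|\sigma_{x^{-1}}\sigma_x\sigma_y-\sigma_{x^{-1}}\sigma_{xy}\|_1,\qquad
\max_y\|\sigma_y\sigma_x\sigma_{x^{-1}}-\sigma_{yx}\sigma_{x^{-1}}\|_1,\qquad
\|\sigma_x\sigma_{x^{-1}}\sigma_x-\sigma_x\|_1$$
*equals $\delta(x)$.*

*Proof.* Put $A=H$, $B=H^x$ and $q=q(A,B)$. We have $\sigma_{x^{-1}}=p_Ap_Bx^{-1}$ and $\sigma_{xy}=xp_Byp_A$, whence
$$\sigma_{x^{-1}}\sigma_x\sigma_y-\sigma_{x^{-1}}\sigma_{xy}=p_A(p_Bp_A-p_Ap_B)\,y\,p_A. \tag{3.1.1}$$
The norm of this element is at most $\delta(x)$.

For $y=x^{-1}$ the element is $(\nu-p_Ap_B)x^{-1}$, where
$$\nu=p_A(p_Bp_A)p_B=\int p_A\,g\,p_B\ d(p_Bp_A)(g).$$
If $g\in AB$, then $p_Agp_B=p_Ap_B$. Otherwise $p_Agp_B$ is carried by the complement of $AB$. Since $(p_Bp_A)(AB)=q$, the measure $\nu$ agrees with $q\,p_Ap_B$ on $AB$ and has mass $1-q$ elsewhere. Therefore $\|\nu-p_Ap_B\|_1=2(1-q)$.

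So the first maximum is $\delta(x)$, and it is attained at $y=x^{-1}$. The other two assertions follow by taking adjoints and using $\delta(x^{-1})=\delta(x)$. $\square$

## 4. Almost permuting subgroups

Two subgroups permute precisely when their product is a subgroup. The next theorem is the stable form of this fact. The first step of its proof is in the spirit of Freiman's theorem on sets of doubling less than $3/2$ (see [Ta]). The third plays multiplicities against a trace, as in [G].

**4.1. Theorem.** *Let $A$ and $B$ be compact open subgroups of a locally compact group, and suppose that $\delta=\delta(A,B)<1/2$. Then $L=\langle A,B\rangle$ is compact and equal to $ABA$, and*
$$\frac2{2-\delta}\le\frac{|L|}{|AB|}\le\frac{3-\sqrt{1-2\delta}}2 .$$

*Proof.* Put $m=p_Ap_B$, so that $m^*=p_Bp_A$.

*Step 1: compactness.* The function $\ell(g)=\|gm-m\|_1$ is subadditive and vanishes on $A$. For $b\in B$ we have $bm^*=m^*$, so
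$$\ell(b)\le\|bm-bm^*\|_1+\|m^*-m\|_1=2\delta .$$
If $g\in BAB$, it follows that $\ell(g)\le4\delta<2$. The probability measures $gm$ and $m$ therefore cannot have disjoint supports. Thus $gAB$ meets $AB$, which means that $g\in ABA$.

We have shown that $BAB\subseteq ABA$. Hence $ABA$ is closed under multiplication, and $L=ABA$ is compact.

Normalize $|L|=1$ and write $|AB|=1/(1+r)$. Since $\ell\le2\delta$ on $ABA$, averaging over $L$ gives
$$\frac{2r}{1+r}=\|p_L-m\|_1\le2\delta<1 .$$
So $r<1$.

*Step 2: two traces.* Let measures act on $L^2(L)$ by left convolution. The operator $S=mm^*=p_Ap_Bp_A$ is a positive contraction of finite rank. The Hilbert–Schmidt inner product of two convolution operators is the $L^2$ inner product of their densities. Consequently
$$\operatorname{Tr}S=\frac1{|AB|}=1+r,\qquad
\operatorname{Tr}S^2=\operatorname{Tr}m^2=\frac{|AB\cap BA|}{|AB|^2}=\Big(1-\frac\delta2\Big)(1+r).$$

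A function fixed by $S$ is fixed by $A$ and by $B$, so it is constant. If $t_1,\dots,t_n$ are the eigenvalues of $S$ in $(0,1)$, listed with multiplicity, we obtain
$$\sum_i t_i=r,\qquad \sum_i t_i(1-t_i)=\frac\delta2\,(1+r). \tag{4.1.1}$$
In particular $\delta(1+r)\le2r$, which is the lower bound in the statement.

*Step 3: $r<1/2$.* The eigenspaces of $S$ are invariant under right translations. If the eigenspace of some $t_i$ were one-dimensional, it would be spanned by a character $\chi$ of $L$. From $S\chi\ne0$ we would get $p_A\chi\neq0$ and $p_B\chi\ne0$. Then $\chi$ would be trivial on $A$ and on $B$, hence on $L$, contradicting $t_i<1$.

So each $t_i$ occurs at least twice, and $t_i\le r/2$. By (4.1.1),
$$r\Big(1-\frac r2\Big)\le\frac\delta2(1+r)<\frac{1+r}4,$$
that is, $(1-r)(1-2r)>0$. As $r<1$, we conclude that $r<1/2$.

*Step 4: the upper bound.* We may suppose that $r>0$. Let $m'$ be the uniform probability measure on $L\setminus AB$, so that $(1+r)p_L=m+rm'$. On functions of mean zero, $m$ acts as $-rm'$, and hence has norm at most $r$. Thus $t_i\le r^2$, and (4.1.1) gives
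$$\delta\ge2r(1-r). \tag{4.1.2}$$
Together with $r<1/2$, this yields $r\le\frac12\big(1-\sqrt{1-2\delta}\big)$. $\square$

The optimality of the threshold and of the upper bound is shown in (8.1) and (8.2).

## 5. Hecke C\*-algebras

For a protonormal subgroup the $\sigma_x$ are partial isometries. Enough of this survives below the threshold.

**5.1. Theorem.** *Let $(G,H)$ be a Hecke pair such that $\|\sigma_x\sigma_{x^{-1}}\sigma_x-\sigma_x\|_1<1/2$ for all $x$. Then:*

(i) *there are partial isometries $\tau_x\in\mathcal H(G,H)$ with $\tau_x^*=\tau_{x^{-1}}$ and $\|\sigma_x-\tau_x\|_1\le\frac43\delta(x)$;*

(ii) *$\mathcal H(G,H)$ has a maximum C\*-norm, and this norm is dominated by $\|\cdot\|_1$.*

*Proof.* By (3.1) we may apply (4.1) to $A=H$ and $B=H^x$. We keep the notation of its proof.

Put $\tau_x=xp_L$. This measure is compactly supported and $H$-bi-invariant, and $\tau_x\tau_x^*\tau_x=\tau_x$. Also $\tau_x^*=\tau_{x^{-1}}$, because $xLx^{-1}=\langle H,H^{x^{-1}}\rangle$. Since $\sigma_x=xm^*$, inequality (4.1.2) gives
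$$\|\sigma_x-\tau_x\|_1=\frac{2r}{1+r}\le\frac{\delta(x)}{1-r^2}\le\frac43\,\delta(x).$$

Next, $\sigma_x^*\sigma_x=p_Ap_Bp_A$. Measures on $L$ act faithfully on $L^2(L)$, so this element is annihilated by the polynomial $t(t-1)\prod_i(t-t_i)$, whose roots lie in $[0,1]$. Hence $\|\pi(\sigma_x)\|\le1$ for every \*-representation $\pi$ on a Hilbert space.

It follows that $\sup_\pi\|\pi(\cdot)\|$ is bounded by $\|\cdot\|_1$, and so is the largest C\*-seminorm. It is a norm because $\mathcal H(G,H)$ acts faithfully on the $H$-fixed vectors of $\ell^2(G/H)$. $\square$

## 6. Beyond the Hecke condition

In this section $G$ is any group, with no topology, and $H$ is any subgroup. In a unitary representation of $G$ on $V$, let $p_K$ be the orthogonal projection onto the space $V^K$ of vectors fixed by a subgroup $K$. Put $\sigma_x=p_Hxp_H$, an operator on $V^H$. Formula (3.1.1) remains valid. As in the introduction, $\|\cdot\|_u$ is the supremum of the operator norm over all unitary representations.

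Given subgroups $A$ and $B$, let $\Sigma\subseteq[0,1]$ be the closure of the union of the spectra of $(p_Ap_Bp_A)^{1/2}$ in all unitary representations. We first show that $\Sigma$ has no long gap ending just below $1$. The device of multiplying eigenvectors is borrowed from the estimates for consecutive Laplace eigenvalues in [PPW] and [L].

**6.1. Lemma.** *Suppose that $0\le a<\lambda<1$, that $\lambda\in\Sigma$, and that $\Sigma\cap(a,\lambda)=\emptyset$. Then*
$$\lambda(\lambda^2-a)\le(1-\lambda)(1+\lambda)^2 .$$

*Proof.* Let $u$ be a unit vector and $K$ a subgroup. Write $u=u_0+u_1$ with $u_0=p_Ku$. In the tensor square, $p_K$ fixes $u_0\otimes u_0$ and annihilates $u_0\otimes u_1$ and $u_1\otimes u_0$. It sends $u_1\otimes u_1$ to a vector orthogonal to $u_0\otimes u_0$. Therefore
$$\|p_K(u\otimes u)\|^2\le\|p_Ku\|^4+\big(1-\|p_Ku\|^2\big)^2. \tag{6.1.1}$$

Since $0\ne\lambda\in\Sigma$, there are representations $V_n$ and unit vectors $v_n\in V_n^A$ with $\|p_Ap_Bv_n-\lambda^2v_n\|\to0$. Put $w_n=p_Bv_n/\|p_Bv_n\|$. Then
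$$\langle v_n,w_n\rangle=\|p_Bv_n\|\to\lambda,\qquad\|p_Aw_n\|\to\lambda .$$

On the direct sum of two copies of $V_n\otimes V_n$, consider the self-adjoint operator
$$T_n(\xi,\zeta)=(p_Ap_B\zeta,\ p_Bp_A\xi).$$
Its square is $p_Ap_Bp_A\oplus p_Bp_Ap_B$, and the two summands have the same nonzero spectrum. So the spectrum of $T_n$ misses $(a,\lambda)$, and $(T_n-a)(T_n-\lambda)\ge0$.

We test this on the unit vector $z_n=(v_n\otimes v_n,\ w_n\otimes w_n)/\sqrt2$. We have $\langle T_nz_n,z_n\rangle\to\lambda^2$, and (6.1.1) gives
$$\limsup_n\|T_nz_n\|^2\le\lambda^4+(1-\lambda^2)^2 .$$
Hence
$$0\le\lambda^4+(1-\lambda^2)^2-(a+\lambda)\lambda^2+a\lambda=(1-\lambda^2)^2-\lambda(1-\lambda)(\lambda^2-a).$$
Now divide by $1-\lambda$. $\square$

For $x\in G$ put
$$c(x)=\|p_Hp_{H^x}-p_{\langle H,H^x\rangle}\|_u ,$$
$$d_0(x)=\|\sigma_x\sigma_{x^{-1}}\sigma_x-\sigma_x\|_u,\qquad
d(x)=\sup_y\|\sigma_{x^{-1}}\sigma_x\sigma_y-\sigma_{x^{-1}}\sigma_{xy}\|_u .$$
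The number $c(x)$ is the cosine of the angle between $H$ and $H^x$. Taking adjoints shows that the error in the other axiom of (2.1) is $d(x^{-1})$.

**6.2. Theorem.** *Let $H$ be an arbitrary subgroup of a group $G$, and let $x\in G$.*

(i) *$d_0(x)\le d(x)\le c(x)\le5\,d_0(x)$.*

(ii) *If $d_0(x)\le1/5$, then $c(x)<1/4$ and $d_0(x)=c(x)-c(x)^3$.*

(iii) *If $HH^x=H^xH$, then $c(x)=0$. The converse holds when $(G,H)$ is a Hecke pair.*

*Proof.* Put $A=H$, $B=H^x$, $L=\langle A,B\rangle$ and $m=p_Ap_B$. Since $\sigma_{x^{-1}}=mx^{-1}$, we have
$$d_0(x)=\|mm^*m-m\|_u=\max_{t\in\Sigma}\,(t-t^3).$$

We begin with (ii). The function $t-t^3$ is concave on $[0,1]$ and exceeds $1/5$ at $1/4$ and at $7/8$. Hence $\Sigma$ misses $[1/4,7/8]$.

Suppose that $\Sigma$ meets $(7/8,1)$, and let $\lambda$ be its least element there. Apply (6.1) with $a=1/4$. On $[7/8,1]$ the left side of that inequality increases and the right side decreases, so
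$$\frac{231}{512}\le\lambda\Big(\lambda^2-\frac14\Big)\le(1-\lambda)(1+\lambda)^2\le\frac{225}{512}.$$
This is absurd, so $\Sigma\subseteq[0,1/4)\cup\{1\}$.

Now $(m-p_L)(m-p_L)^*=p_Ap_Bp_A-p_L$, and $p_L$ is the spectral projection of $p_Ap_Bp_A$ at $1$. Thus $c(x)$ is the largest element of $\Sigma\cup\{0\}$ other than $1$. As $t-t^3$ increases on $[0,1/4]$, (ii) follows.

In (i), the first inequality comes from taking $y=x^{-1}$. The second follows from (3.1.1), because
$$p_A(p_Bp_A-p_Ap_B)=(m-p_L)(p_A-1).$$
The third follows from (ii) when $d_0(x)\le1/5$, and from $c(x)\le1$ otherwise.

For (iii), recall that $p_Kv$ is the vector of least norm in the closed convex hull of the orbit $Kv$. If $L=AB$ and $v\in V^B$, then $Lv=Av$, so $p_Av=p_Lv$. This says that $p_Ap_B=p_L$.

Conversely, let $(G,H)$ be a Hecke pair. In $\ell^2(G/A)$, the operator $p_Bp_A$ sends the basis vector of the coset $A$ to a nonzero multiple of the indicator of the finite set $BA/A$. If $p_Bp_A=p_L$, this set is $A$-invariant. Then $AB\subseteq BA$, and taking inverses gives $AB=BA$. $\square$

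**6.3. Remark.** Let $G$ be dihedral of order $10$, let $|H|=2$, and let $x\notin H$. The irreducible representations show that
$$\Sigma=\{0,\ \cos(2\pi/5),\ \cos(\pi/5),\ 1\}.$$
So $d_0(x)=\sqrt5/8$, while $c(x)=\cos(\pi/5)$. The largest $\varepsilon$ such that $d_0(x)<\varepsilon$ always forces $c(x)<1/2$ therefore lies between $1/5$ and $\sqrt5/8=0.279\ldots$ We do not know its value.

## 7. Formulas for the product

We return to Hecke pairs. Given $x,y\in G$, let $Hz_1H,\dots,Hz_nH$ be the distinct double cosets in $HxHyH$. We compare the formulas
$$\sigma_x\sigma_y=\frac1n\sum_i\sigma_{z_i} \tag{$\dagger$}$$
and
$$\sigma_x\sigma_y=\frac{\sum_iR(z_i)\,\sigma_{z_i}}{\sum_iR(z_i)}. \tag{$\ddagger$}$$
We say that one of them *holds* if it is valid for all $x$ and $y$. By [E: 10.2], $(\dagger)$ holds when $H$ is subnormal.

**7.1. Proposition.** *Formula $(\ddagger)$ holds if and only if $H$ is protonormal.*

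*Proof.* The formula says that $\sigma_x\sigma_y$ gives the same mass to all right cosets of $H$ in $HxHyH$.

If $K=H^yH$ is a subgroup, then $\sigma_x\sigma_y=p_H\,xy\,p_{H^y}p_H=p_H\,xy\,p_K$. This measure is right $K$-invariant, and $K$ permutes the right cosets in $HxyK=HxHyH$ transitively. So $(\ddagger)$ is valid.

Conversely, put $A=H$ and $B=H^x$. The measure $\sigma_{x^{-1}}\sigma_x=p_Ap_Bp_A$ gives mass $1/[B:A\cap B]$ to $A$. By $(\ddagger)$, the set $ABA$ consists of $[B:A\cap B]$ right cosets of $A$. So does its subset $AB$. Thus $BA\subseteq ABA=AB$, and $A$ and $B$ permute. $\square$

**7.2. Proposition.** *Formula $(\dagger)$ holds if and only if, for all conjugates $A,B,C$ of $H$, the function $a\mapsto p_A(BC^a)$ is constant on $A$. In that case*
$$A\cap BB^a=A\cap B\qquad\text{for all }a\in A, \tag{7.2.1}$$
*and $A\cap B$ is normal in both $A$ and $B$.*

*Proof.* After conjugating we may assume that $A=H$, $B=H^x$ and $C=H^{y^{-1}}$. For $a,h\in A$ we have $xhy\in HxayH$ if and only if $h\in BaC$. So the coefficient of $\sigma_{xay}$ in $\sigma_x\sigma_y$ is
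$$p_A(BaC)=p_A(BC^{a^{-1}}).$$
This proves the equivalence.

Taking $C=B$, we see that the compact open sets $A\cap B\subseteq A\cap BB^a$ have the same measure. So they coincide, which is (7.2.1). It follows that $(A\cap B)^a=A\cap B^a\subseteq A\cap B$. Hence $A\cap B$ is normal in $A$, and by symmetry in $B$. $\square$

**7.3. Theorem.** *Let $H$ be protonormal, or merely almost protonormal. Then $(\dagger)$ holds if and only if $H$ is subnormal.*

*Proof.* One direction is [E: 10.2]. For the other, assume $(\dagger)$ and let $A$ and $B$ be conjugates of $H$. We must show that $B$ normalizes $A$.

Fix $b\in B$. We claim that $A\cap A^bB=A\cap A^b$. Suppose that $a=a'b'$ with $a\in A$, $a'\in A^b$ and $b'\in B$. By (7.2), with the roles of $A$ and $B$ exchanged,
$$b'^{-1}=a^{-1}a'\in B\cap AA^b=A\cap B=(A\cap B)^b\subseteq A^b .$$
So $a\in A^b$, proving the claim.

For $a\in A$, the condition $ba\in AB$ is equivalent to $a\in A^bB$. Therefore
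$$q(A,B)=(p_Bp_A)(AB)=\int_Bp_A(A^bB)\,dp_B(b)=\int_B\frac{dp_B(b)}{[A:A\cap A^b]} .$$
Since $|A^b|=|A|$, the integrand is at most $1/2$ outside the normalizer of $A$ in $B$. If this normalizer were a proper subgroup of $B$, it would have measure at most $1/2$. We would then get $q(A,B)\le3/4$, that is, $\delta(A,B)\ge1/2$, contrary to the hypothesis. $\square$

Beyond the threshold, $(\dagger)$ may hold for quite different reasons. The next result applies, for instance, whenever $H$ has prime order.

**7.4. Theorem.** *Suppose that $H$ is finite and that its distinct conjugates intersect trivially. Then $(\dagger)$ holds if and only if any three distinct conjugates $A,B,C$ with $A\cap BC\ne\{1\}$ centralize one another.*

*Proof.* Assume the stated condition, and consider the function $a\mapsto|A\cap BC^a|$ on $A$. It is constant if $A$ equals $B$ or $C$. In the remaining case, suppose that it exceeds $1$ at some $a$. Then $A,B,C^a$ are distinct, so $A$ centralizes $C^a$, and the function is again constant. By (7.2), $(\dagger)$ holds.

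Conversely, assume $(\dagger)$. Let $D\ne E$ be conjugates of $H$, and suppose that $d\in D$ normalizes $E$. For $e\in E$, (7.2.1) gives
$$d^{-1}e^{-1}de\in E\cap DD^e=\{1\}.$$
Thus an element of one conjugate which normalizes another must centralize it.

Now let $A,B,C$ be distinct with $A\cap BC\neq\{1\}$. By (7.2), for each $A$-conjugate $C'$ of $C$ we may choose a relation $a'=b'c'$ with $1\ne a'\in A$, $b'\in B$ and $c'\in C'$. Both $b'$ and $c'$ are nontrivial.

If the relations chosen for $C'$ and $C''$ have $b'=b''$, then by (7.2.1)
$$a'^{-1}a''=c'^{-1}c''\in A\cap C'C''=\{1\}.$$
So $c'=c''$, and hence $C'=C''$. It follows that $C$ has at most $|B|-1<|A|$ conjugates under $A$.

Consequently some $a\ne1$ in $A$ normalizes $C$, and therefore centralizes it. Then $a\in A\cap A^c$ for all $c\in C$. So $C$ normalizes $A$, and therefore centralizes it.

Finally, the hypothesis on $A,B,C$ says that $abc=1$ has a solution with nontrivial $a\in A$, $b\in B$, $c\in C$. This is symmetric in the three subgroups, so the other two pairs centralize one another as well. $\square$

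## 8. Examples

**8.1. Example.** *The constant $1/2$ is optimal in (4.1), (5.1.ii) and (7.3).*

Let $G=\mathbf Z\rtimes\{\pm1\}$ and $H=\{\pm1\}$. Distinct conjugates $\langle a\rangle$ and $\langle b\rangle$ have the products $\{1,a,b,ab\}$ and $\{1,a,b,ba\}$. So $\delta(x)=1/2$ for all $x\notin H$, although $\langle H,H^x\rangle$ is infinite.

For $j,n\in\mathbf Z$ we have
$$\sigma_n^*=\sigma_{-n}=\sigma_n,\qquad \sigma_j\sigma_n=\tfrac12(\sigma_{j+n}+\sigma_{j-n}).$$
Thus $(\dagger)$ holds, although $H$ is not subnormal. Moreover $\mathcal H(G,H)$ is the polynomial algebra in one self-adjoint variable. The supremum norms on the intervals $[-M,M]$ show that it has no maximum C\*-norm.

**8.2. Example.** *The upper bound in (4.1) is attained.*

Let a finite group act doubly transitively on $n$ points, and let $A$ and $B$ be the stabilizers of distinct points $\alpha$ and $\beta$. Then
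$$AB=\{g:g\beta\ne\alpha\},\qquad BA=\{g:g\alpha\ne\beta\}.$$
The sets $AB$ and $AB\setminus BA$ have densities $\frac{n-1}n$ and $\frac{n-2}{n(n-1)}$. Hence
$$\delta(A,B)=\frac{2(n-2)}{(n-1)^2}.$$
For $n\ge4$ this is less than $1/2$. In that case $r=1/(n-1)$, and (4.1.2) is an equality.

**8.3. Example.** *Exel's affine pairs.*

Let $p$ be a prime, let $G$ be the affine group of $\mathbf Q$, and let $H$ be the affine group of the localization $\mathbf Z_{(p)}$. This is the pair of [E: Section 14] with $\mathcal P=\{p\}$. Its completion is the affine group of $\mathbf Q_p$, in which the conjugates of $\bar H$ are the stabilizers of balls.

Nested balls have nested stabilizers. So let $\alpha$ and $\beta$ be disjoint balls, with stabilizers $A$ and $B$. Let $U$ be the smallest ball containing both, and let $K$ be its stabilizer. The group $K$ is doubly transitive on the $p$ maximal proper sub-balls of $U$, and $\alpha,\beta$ lie in two different ones, $\alpha'$ and $\beta'$.

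If we place the origin in $\alpha$, then $A$ contains $\mathbf Z_p^*$, which is transitive on $U\setminus\alpha'$. Thus $AB=\{g\in K:g\beta'\ne\alpha'\}$, and similarly for $BA$. By (8.2),
$$\max_x\delta(x)=\frac{2(p-2)}{(p-1)^2}.$$

So $H$ is protonormal only for $p=2$, lies at the threshold for $p=3$, and is almost protonormal for $p\ge5$. It is never subnormal [E: 14.2]. By (7.3), the case $p=2$ is a protonormal pair for which $(\dagger)$ fails.

**8.4. Example.** *The converse in (6.2.iii) needs the Hecke condition.*

Let $G$ be doubly transitive on an infinite set, and let $H$ be the stabilizer of a point $\alpha$. The description of $AB$ and $BA$ in (8.2) shows that $H$ is not protonormal.

In any unitary representation, $\sigma_x$ is the same operator $s$ for all $x\notin H$. For $v\in V^H$ put $v_{g\alpha}=gv$. Then $\langle v_\beta,w_\gamma\rangle=\langle sv,w\rangle$ for $v,w\in V^H$ and $\beta\ne\gamma$. It follows that the means of $v_\beta$ over finite sets $F$ converge in norm as $|F|\to\infty$. The limit is $G$-fixed, so it is $p_Gv$. Pairing it with $w$ gives $s=p_G$.

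Hence $p_Hp_{H^x}=\sigma_{x^{-1}}x=p_G$ for $x\notin H$. So $c$ vanishes identically, and $\sigma$ is a partial representation.

Our last result shows that the partial isometries of (5.1) cannot in general be chosen to form a partial representation.

**8.5. Theorem.** *For every $\varepsilon>0$ there are a finite group $G$ and a subgroup $H$ such that $\delta(x)<\varepsilon$ for all $x$, while every partial representation $u:G\to\mathcal H(G,H)$ satisfies*
$$\max_x\|u_x-\sigma_x\|_1\ \ge\ \max_x\|u_x-\sigma_x\|_u\ >\ \frac16 .$$

*Proof.* Let $G=GL_4(\mathbf F_k)$, where $k$ is a large prime power. For a subspace $U\subseteq\mathbf F_k^4$, let $G_U$ be the subgroup fixing every vector of $U$, and write $p_U$ for $p_{G_U}$. We have
$$|G_U|=(1+o(1))\,k^{4\operatorname{codim}U},\qquad G_U\cap G_{U'}=G_{U+U'} .$$
So $G_UG_{U'}$ has density $1-o(1)$ in $G_{U\cap U'}$. Therefore
$$\|p_Up_{U'}-p_{U\cap U'}\|_1\le\eta\qquad\text{for all }U,U', \tag{8.5.1}$$
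where $\eta\to0$ as $k\to\infty$.

We now use projective language. Fix a plane $\Pi$ and put $H=G_\Pi$. By (8.5.1), $\delta(x)\le2\eta$ for all $x$.

In the permutation representation on lines, let $s_P$ be the sum of the lines through a point $P$. Let $V$ be the orthogonal complement of all the $s_P$, and let $[l]$ be the projection of a line $l$ to $V$. There are more lines than points, so $V\ne0$. By transitivity every $[l]$ is nonzero, and hence $p_l\neq0$ on $V$.

The group $G_P$ has two orbits on lines. Their sums are $s_P$ and $\frac1{k+1}\sum_Qs_Q-s_P$. So $p_P=0$ on $V$. By (8.5.1), $\|p_lp_{l'}\|\le\eta$ on $V$ for distinct lines $l,l'$ in $\Pi$.

Let $N$ be the number of lines in $\Pi$. The group $H$ fixes each of them. Its other orbits are indexed by the points $P\in\Pi$, and consist of the lines meeting $\Pi$ exactly in $P$. Since $s_P$ projects to zero, $V^H$ is spanned by the $N$ vectors $[l]$ with $l\subset\Pi$. These are linearly dependent, because
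$$k\sum_{l\subset\Pi}l=\sum_{P\in\Pi}s_P-\frac1{k+1}\sum_Qs_Q .$$
Thus $\dim V^H<N$.

Suppose that $u$ is a partial representation with $\|u_x-\sigma_x\|_u\le1/6$ for all $x$, and let everything act on $V^H$. For each line $l\subset\Pi$ choose $x$ with $\Pi\cap x\Pi=l$, and put $f_l=u_xu_{x^{-1}}$. By (8.5.1), the element $\sigma_x\sigma_{x^{-1}}=p_\Pi\,p_{x\Pi}\,p_\Pi$ is within $\eta$ of $p_l$. So
$$\|f_l-p_l\|\le\gamma:=\frac{13}{36}+\eta .$$

For large $k$ it follows that $f_l\ne0$ and that
$$\|f_lf_{l'}\|\le\eta+2\gamma+\gamma^2<1\qquad(l\ne l').$$
The $f_l$ are commuting idempotents, so $f_lf_{l'}$ is an idempotent of norm less than one, and hence zero. We have found $N$ nonzero, mutually annihilating idempotents on a space of dimension less than $N$, which is impossible. $\square$
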